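\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{prob}{Problem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ksubsp}[2]{\Omega_{#1}^{(#2)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A complete intersection theorem for subspaces]{A complete intersection theorem for subspaces with a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanaka and Tokushige defined a $\sigma$-biased measure on the subspaces of $\mathbb{F}_q^n$ and showed that stars are optimal among intersecting families for $\sigma$ up to about $q^{-n}$. We find the maximum measure of a $t$-intersecting family, and all optimal families, for every $q$, $n$, $t$, and $\sigma$. Stars are optimal up to an explicit threshold, which is $q^{-n/2-\sqrt{tn}+O(1)}$ for fixed $q$ and $t$, and families of Katona type are optimal beyond it.
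\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the extremal problem for $t$-intersecting families of subspaces under the measure of Tanaka and Tokushige \cite{TT}, with no restriction on the parameters.

We first recall the answer for subsets. Let $X_n:=\{1,\dots,n\}$ and $0<p<1$. The $p$-biased measure of $U\subset 2^{X_n}$ is $\tilde\mu_p(U):=\sum_{x\in U}p^{|x|}(1-p)^{n-|x|}$, and $U$ is $t$-intersecting if $|x\cap y|\ge t$ for all $x,y\in U$. The complete intersection theorem of Ahlswede and Khachatrian \cite{AK1} has the following weighted form.

\begin{oldthm}[\cite{AK2,Filmus}]\label{thmA}
Let $n\ge t\ge1$. The maximum of $\tilde\mu_p$ over $t$-intersecting families in $2^{X_n}$ is attained by one of the families
\[
\{x\subset X_n:|x\cap X_{t+2r}|\ge t+r\}\qquad(0\le 2r\le n-t).
\]
\end{oldthm}

We turn to subspaces. Let $q$ be a prime power. We write $\Omega_n$ for the lattice of subspaces of $\mathbb{F}_q^n$, and $\ksubsp nk$ for the set of its $k$-dimensional elements. Put $[a]:=\frac{q^a-1}{q-1}$ and $[a]!:=[1][2]\cdots[a]$, so that $\ksubsp nk$ has $\qbinom nk:=\frac{[n]!}{[k]![n-k]!}$ elements. We call $U\subset\Omega_n$ \emph{$t$-intersecting} if $\dim(x\cap y)\ge t$ for all $x,y\in U$, and we omit $t$ when $t=1$. The uniform problem was settled by Hsieh and by Frankl and Wilson; for the case of equality when $n=2k$, see \cite{GN,Tanaka}.

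\begin{oldthm}[\cite{FW,GN,Hsieh,Tanaka}]\label{thmB}
Let $n\ge 2k$ and $k\ge t\ge1$. Every $t$-intersecting $F\subset\ksubsp nk$ satisfies $|F|\le\qbinom{n-t}{k-t}$. In case of equality, either $F$ consists of all $k$-spaces containing a fixed $t$-space, or $n=2k$ and $F$ consists of all $k$-spaces in a fixed $(n-t)$-space.
\end{oldthm}

For $\sigma>0$, the $\sigma$-biased measure of \cite{TT} is given by
\[
\mu_\sigma(U):=\sum_{x\in U}\phi_{\sigma,n}(\dim x),\qquad
\phi_{\sigma,n}(k):=\frac{\sigma^kq^{\binom k2}}{(-\sigma;q)_n},
\]
where $(-\sigma;q)_n:=\prod_{j=0}^{n-1}(1+\sigma q^j)=\sum_{k=0}^n\qbinom nk\sigma^kq^{\binom k2}$. A \emph{star} is a family
\[
A_n^{(t)}:=\{x\in\Omega_n:y\subset x\}
\]
with a fixed \emph{center} $y\in\ksubsp nt$. Its measure is $\sigma^tq^{\binom t2}/(-\sigma;q)_t$. The main theorem of \cite{TT}, obtained by semidefinite programming, concerns $t=1$.

\begin{oldthm}[Tanaka--Tokushige \cite{TT}]\label{thmC}
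For $\sigma\le q^{-2\lfloor\frac{n-1}2\rfloor-1}$, every intersecting $U\subset\Omega_n$ has $\mu_\sigma(U)\le\frac{\sigma}{1+\sigma}$. When the inequality for $\sigma$ is strict, only stars attain this bound.
\end{oldthm}

Tanaka and Tokushige conjectured that stars remain optimal when $\sigma$ is about $q^{-(1-p)n}$, where $p<\frac12$ is fixed and $n$ is large \cite[Conjecture~1]{TT}. For general $t$ they asked when stars are optimal \cite[Problem~1]{TT}, and they proved that stars are asymptotically optimal in that range.

Our answer involves just one more construction. If $n\le t+1$, then every $t$-intersecting family lies in a star, so we assume that
\[
m:=\left\lfloor\frac{n-t}2\right\rfloor\ge1 .
\]
Fix $h\in\ksubsp n{t+2m}$, and define a $t$-intersecting family by
\[
B_n^{(t)}:=\{x\in\Omega_n:\dim(x\cap h)\ge t+m\}.
\]
It consists of all subspaces of dimension greater than $t+m$ and all $(t+m)$-spaces in $h$. We call it a \emph{Katona family}. When $t=1$ and $n$ is even, we give the same name to the intersecting families
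\[
\{x\in\Omega_n:\dim x>\tfrac n2\}\cup\{x\in\ksubsp n{n/2}:y\subset x\}\qquad(y\in\ksubsp n1),
\]
which have as many members of each dimension as $B_n^{(1)}$.

\begin{thm}\label{thm1}
Let $t\ge1$ and $n\ge t+2$. The equation
\begin{equation}\label{threshold}
\sigma^tq^{\binom t2}(-\sigma q^t;q)_{2m}=\sum_{k=t+m}^{t+2m}\qbinom{t+2m}{k}\sigma^kq^{\binom k2}
\end{equation}
has a unique positive root $\sigma^*$, and every $t$-intersecting $U\subset\Omega_n$ satisfies
\[
\mu_\sigma(U)\le
\begin{cases}
\mu_\sigma(A_n^{(t)})&\text{if $\sigma\le\sigma^*$,}\\
\mu_\sigma(B_n^{(t)})&\text{if $\sigma\ge\sigma^*$.}
\end{cases}
\]
Equality holds if and only if $\sigma\le\sigma^*$ and $U$ is a star, or $\sigma\ge\sigma^*$ and $U$ is a Katona family.
\end{thm}

For example, $\sigma^*=1/(q^{t+2}[t])$ when $m=1$. Thus the range in Theorem~\ref{thmC} is best possible for $n=3,4$. It is not best possible for any larger $n$ (Remark~\ref{rem1}), and the next result shows how far it extends.

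\begin{thm}\label{thm2}
For fixed $q$ and $t$, as $n\to\infty$,
\[
\log_q\sigma^*=-m-\sqrt{2tm}-t+\tfrac12+O(m^{-1/2})=-\tfrac n2-\sqrt{tn}+O(1).
\]
\end{thm}

Since $\frac{[pn]}{[n]-[pn]}\sim q^{-(1-p)n}$, we obtain \cite[Conjecture~1]{TT} as the case $t=1$ of the following.

\begin{cor}
Fix $q$, $t$, and $0<p<\frac12$, and let $\sigma=\frac{[pn]}{[n]-[pn]}$. For all sufficiently large $n$, the $t$-intersecting families in $\Omega_n$ that maximize $\mu_\sigma$ are exactly the stars.
\end{cor}

Two earlier results on non-uniform families are close to Theorem~\ref{thm1}. Frankl and Tokushige \cite{FT} showed that $B_n^{(t)}$ has the largest cardinality among $t$-intersecting families. Gerbner and Patk\'os \cite{GP} determined the profile polytope of intersecting families of subspaces. For $t=1$, their theorem reduces any problem with dimension-dependent weights to a comparison of finitely many explicit families, so the inequality in Theorem~\ref{thm1} for $t=1$ can also be derived from it. We include a short direct proof of that case. Our main contribution is the case $t\ge2$, where we know of no description of the profile polytope.

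Section~\ref{sec2} reduces Theorem~\ref{thm1} to a statement about odd $n-t$ and the single value $\sigma=\sigma^*$. We prove that statement for $t=1$ in Section~\ref{sec3} by an eigenvalue bound, and for $t\ge2$ in Section~\ref{sec4} by covering arguments. Theorem~\ref{thm2} is proved in Section~\ref{sec5}. In Section~\ref{sec6} we point out that \cite[Conjecture~2]{TT} is false.

\section{Proof of Theorem~\ref{thm1}: reductions}\label{sec2}

The \emph{level} of a subspace $x$ is $\dim x-t$. Put
\[
s:=n-t,\qquad v:=\sigma q^t,\qquad w_r:=v^rq^{\binom r2}.
\]
For a $t$-intersecting family $U$, let $U_r$ be the set of its members of level $r$, and let $f_r:=|U_r|$. Since $\phi_{\sigma,n}(t+r)=\phi_{\sigma,n}(t)w_r$, we have
\[
\mu_\sigma(U)=\phi_{\sigma,n}(t)\sum_{r=0}^sf_rw_r .
\]
We write $a_r$ and $b_r$ for the numbers $f_r$ belonging to $A_n^{(t)}$ and $B_n^{(t)}$, respectively. The first lemma holds term by term.

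\begin{lemma}\label{sign}
Let $c_r\le0$ for $r<r_0$ and $c_r\ge0$ for $r\ge r_0$. Then $v^{-r_0}\sum_{r=0}^sc_rw_r$ is a nondecreasing function of $v>0$. It is strictly increasing if some $c_r$ is negative. \qed
\end{lemma}

\begin{lemma}\label{lift}
Regard $\mathbb{F}_q^n$ as a hyperplane $h$ of $\mathbb{F}_q^{n+1}$. If $U\subset\Omega_n$ is $t$-intersecting, then so is $U^+:=\{x\in\Omega_{n+1}:x\cap h\in U\}$, and $\mu_\sigma(U^+)=\mu_\sigma(U)$.
\end{lemma}

\begin{proof}
The first assertion is clear. For a $k$-space $x_0\subset h$, the solutions of $x\cap h=x_0$ are $x_0$ itself and $q^{n-k}$ spaces of dimension $k+1$. Their total measure is $(1+\sigma q^n)\phi_{\sigma,n+1}(k)=\phi_{\sigma,n}(k)$.
\end{proof}

If $n=t+2m$, then $(A_n^{(t)})^+=A_{n+1}^{(t)}$ and $(B_n^{(t)})^+=B_{n+1}^{(t)}$. Hence, for both parities of $n-t$,
\begin{equation}\label{ratio}
\frac{\mu_\sigma(B_n^{(t)})}{\mu_\sigma(A_n^{(t)})}
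=\frac1{(-v;q)_{2m}}\sum_{r=m}^{2m}\qbinom{t+2m}{t+r}w_r ,
\end{equation}
and \eqref{threshold} says that this ratio equals $1$. For $n=t+2m$, the difference $b_r-a_r$ is negative for $r<m$, positive for $r=m$, and nonnegative for $r>m$. So $v^{-m}\sum_r(b_r-a_r)w_r$ increases strictly from $-\infty$ and is eventually positive. It follows that $\sigma^*$ exists and is unique, and that the ratio \eqref{ratio} is less than $1$ for $\sigma<\sigma^*$ and greater than $1$ for $\sigma>\sigma^*$. We set $v^*:=\sigma^*q^t$.

It remains to show that \emph{every optimal family is a star or a Katona family}. It suffices to do so when $n-t$ is odd. Indeed, grant that case, and let $U$ be optimal for $n=t+2m$. By Lemma~\ref{lift}, $U^+$ has measure at least that of $A_{n+1}^{(t)}$ and that of $B_{n+1}^{(t)}$, so it is optimal. Note that $U=\{x\in U^+:x\subset h\}\ne\emptyset$. If $U^+$ is a star, then so is $U$. If $U^+$ is a Katona family, then $U\subset B_n^{(t)}$, and optimality gives $U=B_n^{(t)}$.

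Until the end of Section~\ref{sec4}, we therefore assume that
\[
n=t+2m+1,\qquad s=2m+1 .
\]
Then $a_r=\qbinom sr$, while $b_r=0$ for $r<m$, $b_m=\qbinom{n-1}m$, and $b_r=\qbinom n{t+r}$ for $r>m$.

Let $x^\perp$ be the orthogonal complement of $x$ with respect to the standard bilinear form. For $x\in U_r$ and $z\in U_{r'}$ we have
\begin{equation}\label{dual}
\dim x^\perp=s-r,\qquad \dim(x^\perp\cap z^\perp)\ge s-r-r'.
\end{equation}
Applying Theorem~\ref{thmB} to $U_r$ or to $U_r^\perp:=\{x^\perp:x\in U_r\}$, we get, for $0\le r\le m$,
\begin{equation}\label{FW}
f_r\le
\begin{cases}
a_r&\text{if $2(t+r)\le n$,}\\
e_r:=\qbinom{t+2r}r&\text{if $2(t+r)\ge n$.}
\end{cases}
\end{equation}
In particular $f_m\le e_m=b_m$. By the equality case of Theorem~\ref{thmB}, a $t$-intersecting family with $f_r=b_r$ for all $r$ is a Katona family.

The following lemma is proved in the next two sections.

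\begin{lemma}\label{main}
Let $m\ge2$. Suppose that $U\subset\Omega_n$ is $t$-intersecting, lies in no star, and has $f_{m-1}>0$. Then there are real numbers $g_r\ge f_r$ $(0\le r\le s)$ such that
\begin{enumerate}
\item[(G1)] for some $r_0$, we have $g_r\le a_r$ if $r<r_0$, and $g_r\ge a_r$ if $r\ge r_0$;
\item[(G2)] at $v=v^*$, we have $\sum_rg_rw_r<P$, where $P:=\sum_ra_rw_r=\sum_rb_rw_r$.
\end{enumerate}
\end{lemma}

Note that a $t$-intersecting family lying in no star has $f_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $U$ be optimal for some $\sigma>0$. Then $U$ is maximal under inclusion, and hence closed under taking superspaces. If $f_{m-1}=0$, then $f_r\le b_r$ for all $r$. Optimality forces equality for all $r$, so $U$ is a Katona family.

Suppose that $f_{m-1}>0$ and that $U$ is not a star. By maximality, $U$ lies in no star. So $f_0=0$ and $m\ge2$, and Lemma~\ref{main} applies. Lemma~\ref{sign} with $c_r=g_r-a_r$ gives $\mu_\sigma(U)<\mu_\sigma(A_n^{(t)})$ if $\sigma\le\sigma^*$. The same lemma with $c_r=b_r-f_r$ and $r_0=m$ gives $\mu_\sigma(U)<\mu_\sigma(B_n^{(t)})$ if $\sigma\ge\sigma^*$. Both contradict optimality.
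\end{proof}

\section{Proof of Lemma~\ref{main} for $t=1$}\label{sec3}

Two families $X,Y\subset\Omega_n$ are \emph{cross-intersecting} if $x\cap y\ne0$ for all $x\in X$ and $y\in Y$. The next lemma, in which $n$ is arbitrary, is an instance of the standard bipartite form of Hoffman's bound.

\begin{lemma}\label{hoffman}
Let $k,\ell\ge1$ and $k+\ell\le n$, and let $X\subset\ksubsp nk$ and $Y\subset\ksubsp n\ell$ be cross-intersecting. Put $\xi:=|X|/\qbinom nk$, $\eta:=|Y|/\qbinom n\ell$, $\xi_0:=[k]/[n]$, and $\eta_0:=[\ell]/[n]$.
\begin{enumerate}
\item[(i)] We have $\xi\le\xi_0$ or $\eta\le\eta_0$.
\item[(ii)] If $\xi\le\xi_0$, then $1-\eta\ge(\xi/\xi_0)(1-\eta_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $0$-$1$ matrix $\overline W$ indexed by $\ksubsp nk\times\ksubsp n\ell$ whose $(x,y)$-entry is $1$ exactly when $x\cap y=0$. By \cite{ST} (see also \cite[Section~2]{TT}), its nonzero singular values are
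\[
\theta_i=\frac{q^{\binom i2+k\ell-\frac{i(k+\ell)}2}}{[n-k-\ell]!}
\left(\frac{[n-k-i]!\,[n-\ell-i]!}{[k-i]!\,[\ell-i]!}\right)^{1/2}
\qquad(0\le i\le\min\{k,\ell\}),
\]
where $\theta_0$ has multiplicity one and belongs to the constant vectors. We have
\[
\frac{\theta_{i+1}^2}{\theta_i^2}=q^{2i-k-\ell}\frac{[k-i][\ell-i]}{[n-k-i][n-\ell-i]}<1,
\qquad
\gamma:=\frac{\theta_1^2}{\theta_0^2}=\frac{\xi_0\eta_0}{(1-\xi_0)(1-\eta_0)} .
\]
The characteristic vectors satisfy $\mathbf 1_X^{\mathsf T}\overline W\mathbf 1_Y=0$. Splitting off their constant parts gives $\theta_0\xi\eta\le\theta_1\sqrt{\xi(1-\xi)\eta(1-\eta)}$, and so
\[
\xi\eta\le\gamma(1-\xi)(1-\eta).
\]
This implies (i). If $\xi\le\xi_0$, then the same inequality and $\gamma<1$ give
\[
\xi\le(1-\eta)\bigl(\xi+\gamma(1-\xi)\bigr)\le(1-\eta)\bigl(\xi_0+\gamma(1-\xi_0)\bigr)=\frac{(1-\eta)\xi_0}{1-\eta_0}.\qedhere
\]
\end{proof}

Now let $t=1$, so that $n=2m+2$ and $a_m=b_m$. For $0\le r<m$, put $\delta_r:=\max_{j\le r}f_j/a_j$. By \eqref{FW} and the hypotheses on $U$,
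\[
0=\delta_0\le\delta_1\le\dots\le\delta_{m-1}\le1,\qquad\delta_{m-1}>0 .
\]
Define $g_m:=a_m$, $g_s:=1$, and
\[
g_r:=\delta_ra_r,\qquad g_{2m-r}:=b_{2m-r}-\delta_r(b_{2m-r}-a_{2m-r})\qquad(0\le r<m).
\]
Lemma~\ref{hoffman}\,(ii), applied to $U_j$ and $U_{2m-r}$ for $j\le r$, shows that $f_{2m-r}\le g_{2m-r}$. Hence $g_r\ge f_r$ for all $r$, and (G1) holds with $r_0=m$.

Since $b_{2m-r}-a_{2m-r}=q^{2m+1-r}a_r$, we have
\begin{equation}\label{dr}
d_r:=a_rw_r-(b_{2m-r}-a_{2m-r})w_{2m-r}=a_rw_r\bigl(1-q^{m+1}(vq^m)^{2(m-r)}\bigr).
\end{equation}
Moreover, $\sum_{r<m}d_r=\sum_r(a_r-b_r)w_r$. Let $v=v^*$, so that this sum is zero. Then $vq^m<1$, and the last factor in \eqref{dr} is strictly decreasing in $r$. As $m\ge2$, we get $d_0>0>d_{m-1}$, and there is $j$ with $d_r\ge0$ for $r\le j$ and $d_r<0$ for $r>j$. Therefore
\[
\sum_rg_rw_r-P=\sum_{r<m}\delta_rd_r=\sum_{r<m}(\delta_r-\delta_j)d_r .
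\]
No term of the last sum is positive. Since $\delta_0<\delta_{m-1}$, its first or last term is negative. This proves (G2). \qed

\begin{rem}\label{rem1}
At $\sigma=q^{-2m-1}$, the end of the range of Theorem~\ref{thmC}, the last factor in \eqref{dr} is at least $1-q^{1-m}$. Hence $\sigma^*>q^{-2m-1}$ when $t=1$ and $m\ge2$.
\end{rem}

\section{Proof of Lemma~\ref{main} for $t\ge2$}\label{sec4}

At the threshold, a Katona family has nearly all of its weight on the levels $m$ and $m+1$. We shall see that a single member of level $m-1$ costs $U$ a fixed proportion of that weight. The lower levels cannot make up the loss unless $U$ agrees with a subfamily of a star up to level $m+1$, and in that case we compare $U$ with the star directly.

We often use, for positive integers $a$ and $b$, the inequalities
\begin{equation}\label{basic}
\frac{[a]}{[b]}<\frac{q^{a-b}}{1-q^{-b}}\le2q^{a-b},
\qquad\text{and}\qquad
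\frac{[a]}{[b]}\le q^{a-b}\ \text{ if $a\le b$.}
\end{equation}
In particular, $[a]<2q^{a-1}\le q^a$.

\subsection{Uniform families}

In this subsection, $n$ and $t$ are arbitrary positive integers.

\begin{lemma}\label{avoid}
Let $d:=n-k-\ell\ge0$. The proportion of $x\in\ksubsp nk$ that meet a given $\ell$-space trivially is at least $(1-2^{-d-1})^2$.
\end{lemma}

\begin{proof}
The proportion is
\[
\prod_{i=0}^{k-1}\frac{q^n-q^{\ell+i}}{q^n-q^i}\ge\prod_{i\ge d+1}(1-2^{-i})\ge(1-2^{-d-1})\Bigl(1-\sum_{i\ge d+2}2^{-i}\Bigr).\qedhere
\]
\end{proof}

For a non-empty $F\subset\ksubsp nk$, write $F[y]:=\{x\in F:y\subset x\}$. A subspace $z$ is a \emph{$t$-cover} of $F$ if $\dim(x\cap z)\ge t$ for all $x\in F$. The following counting argument is well known; see \cite{BBC,CLWZ,Hsieh,IK}.

\begin{lemma}\label{cover}
Let $\emptyset\ne F\subset\ksubsp nk$.
\begin{enumerate}
\item[(i)] If $z\in\ksubsp n\ell$ is a $t$-cover of $F$ and $\dim(y\cap z)<t$, then $|F[y]|\le[\ell-t+1]\,|F[y']|$ for some $y'\supset y$ with $\dim y'=\dim y+1$.
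\item[(ii)] Let $F$ be $t$-intersecting, and let $\tau\le k$ be the least dimension of a $t$-cover of $F$. If $\dim y=j\le\tau$, then $|F[y]|\le[k-t+1]^{\tau-j}\qbinom{n-\tau}{k-\tau}$.
\item[(iii)] If $n\ge2k+2$, and $F$ is $t$-intersecting and lies in no star, then $|F|\le[t+1][k-t+1]\qbinom{n-t-1}{k-t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $z'\subset z$ of dimension $\ell-t+1$ with $z'\cap y=0$. Every $x\in F$ meets $z'$ nontrivially. So every $x\in F[y]$ contains $y+u$ for one of the $[\ell-t+1]$ one-dimensional subspaces $u$ of $z'$.

(ii) If $j<\tau$, then some $z\in F$ has $\dim(y\cap z)<t$, and (i) applies with $\ell=k$. Repeat until the dimension is $\tau$.

(iii) Here $\tau\ge t+1$. Each member of $F$ contains a $t$-subspace of a fixed $\tau$-dimensional $t$-cover, so (ii) gives $|F|\le H(\tau):=\qbinom\tau t[k-t+1]^{\tau-t}\qbinom{n-\tau}{k-\tau}$. For $t<j<k$, \eqref{basic} yields
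\[
\frac{H(j+1)}{H(j)}=\frac{[j+1]}{[j+1-t]}\,[k-t+1]\,\frac{[k-j]}{[n-j]}<4q^{2k-n}\le1 .
\]
Hence $|F|\le H(t+1)$.
\end{proof}

For level $m$ we need a bound that is still useful when $q=2$ and $n=2k+1$. The next lemma is a weak relative of the Hilton--Milner theorem for subspaces \cite{BBC,WXZ}, and we prove it directly.

\begin{lemma}\label{middle}
Let $k\ge3$ and $n\ge2k+1$. If $F\subset\ksubsp nk$ is intersecting and has a $2$-cover $z$ of dimension $k+1$, then
\[
|F|\le([k]+q^2)\qbinom{n-2}{k-2}.
\]
\end{lemma}

\begin{proof}
Assume $F\ne\emptyset$. Let $N:=\qbinom{n-2}{k-2}$, and let $\tau$ be the least dimension of a $1$-cover of $F$. If $\tau=1$, then Lemma~\ref{cover}\,(i) with $t=2$ gives $|F|\le[k]N$. So let $2\le\tau\le k$, and put
\[
\pi:=\frac{[k]^{\tau-2}}N\qbinom{n-\tau}{k-\tau}=\prod_{i=2}^{\tau-1}\frac{[k][k-i]}{[n-i]} .
\]
By \eqref{basic}, the $i$th factor is at most $[k-i]q^{-(k-i)-1}$. This is always less than $q^{-1}$, and it equals $[2]q^{-3}$ for $i=k-2$ and $q^{-2}$ for $i=k-1$. By Lemma~\ref{cover}\,(ii), we have $|F[y]|\le\pi N$ if $\dim y=2$, and $|F[y]|\le[k]\pi N$ if $\dim y=1$.

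Suppose that $\tau=k$. Every member of $F$ contains a $2$-subspace of $z$, so $|F|/N\le\qbinom{k+1}2\pi$. For $k=3$, this is at most $\qbinom42q^{-2}=[3](1+q^{-2})\le[3]+q^2$. For $k\ge4$, we have $\pi\le[2]q^{-k-1}$, and so $|F|/N\le[k][k+1]q^{-k-1}<[k]$.

Suppose that $2\le\tau\le k-1$. Fix a $1$-cover of dimension $\tau$, and among its $1$-subspaces choose $u$ with $|F[u]|$ largest. For any other $1$-subspace $u'$ of the cover, put
\[
X:=F[u]\setminus F[u'],\qquad X':=F[u']\setminus F[u].
\]
Then $|X'|\le|X|$. The quotient map by $u+u'$ sends the members of $X$ and $X'$ to $(k-1)$-subspaces of an $(n-2)$-space, and it is at most $q^{k-1}$-to-one on each of the two families. The two images are cross-intersecting, because $x\cap x'\cap(u+u')=0$ for $x\in X$ and $x'\in X'$. By Lemma~\ref{hoffman}\,(i), one of them has size at most $\qbinom{n-3}{k-2}$. Therefore
\[
|X'|\le q^{k-1}\qbinom{n-3}{k-2}=q^{k-1}\frac{[n-k]}{[n-2]}N\le qN .
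\]
There are $q[\tau-1]$ choices of $u'$, so
\[
|F|/N\le[k]\pi+q^2[\tau-1].
\]
For $\tau=2$, the right side is $[k]+q^2$. For $3\le\tau\le k-2$, both terms are at most $[k]/q$, so the sum is at most $[k]$. For $\tau=k-1\ge3$, we have $\pi\le[2]q^{1-k}$ and $q^2[k-2]=[k]-[2]$, so the sum is at most $[k]+[2]\le[k]+q^2$.
\end{proof}

\subsection{Weights at the threshold}

We return to $n=t+2m+1$ with $t\ge2$ and $m\ge2$.

\begin{claim}\label{small}
The number $c:=v^*q^{m+t}$ satisfies $c<1$. If $m\ge3$, then $c<q^{-1}\le\frac12$.
\end{claim}

\begin{proof}
By \eqref{ratio}, we have $v^*<v$ as soon as $\qbinom{t+2m}mw_m>(-v;q)_{2m}$. Write
\[
\qbinom{t+2m}m=Cq^{m(t+m)},\qquad C=\prod_{i=1}^m\frac{1-q^{-(t+m+i)}}{1-q^{-i}},
\]
and note that every factor of $C$ exceeds $1$. For $m=2$ and $v=q^{-t-2}$,
\[
\qbinom{t+4}2w_2=qC\ge q+1\ge3>\exp([4]v)\ge(-v;q)_4 .
\]

Let $m\ge3$ and $v=q^{-m-t-1}$. Then $\qbinom{t+2m}mw_m=Cq^{m(m-3)/2}$. The largest factor of $(-v;q)_{2m}$ is at most $1+q^{m-4}$. So, with $\Pi:=\prod_{i\ge1}(1+q^{-i})$,
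\[
(-v;q)_{2m}<\Pi\prod_{i=0}^{m-4}q^{i+1}\le\Pi q^{m(m-3)/2}.
\]
Finally, as $t+m\ge5$,
\[
C\ge\frac{1-q^{-8}}{1-q^{-1}}\cdot\frac{1-q^{-6}}{1-q^{-3}}\cdot\frac{1-q^{-7}}{1-q^{-2}}
\ge(1+q^{-2})\prod_{i=1}^4(1+q^{-i})\ge\Pi,
\]
where the last step uses $\prod_{i\ge5}(1+q^{-i})\le\exp(q^{-4})\le1+q^{-2}$.
\end{proof}

For the rest of this section, let $v=v^*$, and write $\alpha_r:=a_rw_r$ and $\beta_r:=b_rw_r$. Thus $\sum_r\alpha_r=\sum_r\beta_r=P$. By \eqref{basic},
\begin{align}
\frac{\alpha_r}{\alpha_{r-1}}&=\frac{[s-r+1]}{[r]}vq^{r-1}<\frac{c\,q^{m+1-t-r}}{1-q^{-r}}&&(1\le r\le s),\label{alpha}\\
\frac{\beta_{r+1}}{\beta_r}&=\frac{[s-r]}{[t+r+1]}vq^r\le c\,q^{m-r-2t}&&(m<r<s).\label{beta}
\end{align}
The ratio \eqref{beta} is at most $c/32$, and hence
\begin{equation}\label{tail}
T:=\sum_{r\ge m+2}\beta_r\le\frac c{32}P .
\end{equation}
Since $q^{r-1}\qbinom{s-1}{r-1}\le\qbinom s{r-1}$, we also have
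\begin{equation}\label{shift}
\qbinom{s-1}{r-1}w_r\le v\alpha_{r-1}\qquad(1\le r\le s).
\end{equation}

\begin{claim}\label{convex}
If $t\ge3$, then $e_r=\qbinom{t+2r}r$ satisfies $e_rw_r\le5^{-(m-1)/2}P$ for $1\le r\le m-1$.
\end{claim}

\begin{proof}
Let $\epsilon_r:=e_rw_r/P$ for $0\le r\le m$. Then $\epsilon_0=\alpha_0/P\le1$ and $\epsilon_m=\beta_m/P\le1$. For $1\le r\le m-1$,
\begin{align*}
\frac{\epsilon_{r-1}\epsilon_{r+1}}{\epsilon_r^2}
&=q\cdot\frac{[t+2r+2][t+2r+1]}{[t+2r][t+2r-1]}\cdot\frac{[r]}{[r+1]}\cdot\frac{[t+r]}{[t+r+1]}\\
&\ge q\cdot q^4\cdot\frac1{q+1}\cdot\frac{1-q^{-4}}q=\frac{q^4-1}{q+1}\ge5 .
\end{align*}
So the sequence $\log_5\epsilon_r+\frac12r(m-r)$ is convex, and it is nonpositive at $r=0$ and $r=m$. Hence $\epsilon_r\le5^{-r(m-r)/2}$, which gives the claim.
\end{proof}

\subsection{The numbers $g_r$}

Let $U$ be as in Lemma~\ref{main}. Put $\rho:=\frac59$ if $t=2$, and $\rho:=\frac5{18}$ if $t\ge3$.

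\begin{claim}\label{loss}
Both $f_m$ and $a_m$ are at most $\rho b_m$. Both $f_{m+1}$ and $a_{m+1}$ are at most $\min\{\rho,\frac7{16}\}\,b_{m+1}$.
\end{claim}

\begin{proof}
We have $b_{m+1}=\qbinom nm\ge b_m\ge q^{m(t-1)}\qbinom sm\ge4^{t-1}a_m$ and $a_{m+1}=a_m$. This gives the bounds on $a_m$ and $a_{m+1}$.

Take $z\in U_{m-1}$, so that $\dim z^\perp=m+2$. By \eqref{dual}, the members of $U_{m+1}^\perp$ are $m$-spaces meeting $z^\perp$ nontrivially. Lemma~\ref{avoid} with $d=t-1$ gives $f_{m+1}/b_{m+1}\le1-(1-2^{-t})^2$. This is $\frac7{16}$ for $t=2$, and at most $\frac{15}{64}<\frac5{18}$ for $t\ge3$.

Let $k:=m+1\ge3$, so that $n=2k+t-1$. By \eqref{dual}, $U_m^\perp$ is an intersecting family of $k$-spaces with $2$-cover $z^\perp$. Lemma~\ref{middle} and $[n-1]\ge q^{t-2}[2k]=q^{t-2}[k](q^k+1)$ give
\[
\frac{f_m}{b_m}\le([k]+q^2)\frac{[k-1]}{[n-1]}\le q^{2-t}\,\frac{[k-1]+q}{q^k+1}.
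\]
The last fraction is $\frac{2^{k-1}+1}{2^k+1}\le\frac59$ for $q=2$, and at most $q^{-1}+q^{-2}\le\frac49$ for $q\ge3$.
\end{proof}

Let $L$ be the least integer such that $U_0\cup\dots\cup U_L$ lies in no star. Since $\mathbb{F}_q^n$ belongs to every star, $L\le2m$. If $r\ge1$ and $U_r$ lies in a star, then some member of $U$ of level at most $L$ does not contain the center. By Lemma~\ref{cover}\,(i), we thus have
\begin{equation}\label{trivial}
f_r\le[L+1]\qbinom{s-1}{r-1}\qquad\text{if $r\ge1$ and $U_r$ lies in a star.}
\end{equation}
We distinguish three cases.

\medskip\noindent
\textbf{Case 1: $L\ge m+2$.}
Set $g_r:=f_r$ for $r<L$, and $g_r:=b_r$ for $r\ge L$. Then $g_r\ge f_r$, and (G1) holds with $r_0=L$.

Let $y$ be a $t$-space contained in all members of level less than $L$, and take $z\in U_L$ with $y\not\subset z$. Choose an $(L+1)$-space $z'\subset z$ with $z'\cap y=0$. Every member of $U$ meets $z'$ nontrivially. Put $j:=2m-L$, so that $0\le j\le m-2$. For $r\le j$ and $x\in U_r$, the $r$-space $x/y$ meets $(z'+y)/y$ nontrivially in the $s$-space $\mathbb{F}_q^n/y$. Since $r+L+1\le s$, Lemma~\ref{avoid} gives $f_r\le\frac34a_r$. Using $a_s=b_s$, we obtain
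\[
\sum_rg_rw_r\le P-\frac14\sum_{r=0}^j\alpha_r+\sum_{r=0}^j\beta_{2m-r}.
\]
So (G2) follows if $Q_j:=\sum_{r=0}^j\beta_{2m-r}\big/\sum_{r=0}^j\alpha_r$ is less than $\frac14$.

For $1\le r\le m-2$, \eqref{alpha} and \eqref{beta} give
\[
\frac{\beta_{2m-r+1}}{\beta_{2m-r}}\cdot\frac{\alpha_r}{\alpha_{r-1}}<2q^{1-3t}<1 .
\]
Thus $\beta_{2m-r}/\alpha_r$ is increasing for $0\le r\le m-2$, and $Q_j\le Q_{m-2}$. By \eqref{alpha}, we have $\alpha_r/\alpha_{r-1}<2^{m-r}$ for $r\ge m-1$, whence
\[
\sum_{r\ge m-1}\alpha_r<\bigl(2+2+1+\tfrac12+\tfrac14+\cdots\bigr)\alpha_{m-2}=6\alpha_{m-2}.
\]
It follows that $\sum_{r\le m-2}\alpha_r>P/7$. With \eqref{tail}, this gives $Q_{m-2}<\frac7{32}<\frac14$.

\medskip\noindent
\textbf{Case 2: $L=m+1$ and $m\ge3$.}
Set $g_r:=f_r$ for $r\le m$, $g_{m+1}:=\frac7{16}b_{m+1}$, and $g_r:=b_r$ for $r\ge m+2$. By Claim~\ref{loss}, $g_r\ge f_r$, and (G1) holds with $r_0=m+1$. Since $[m+2]v<c<\frac12$, the inequalities \eqref{trivial}, \eqref{shift}, and \eqref{tail} yield
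\[
\sum_rg_rw_r\le[m+2]vP+\tfrac7{16}\beta_{m+1}+T<\bigl(\tfrac12+\tfrac7{16}+\tfrac1{64}\bigr)P<P .
\]

\medskip\noindent
\textbf{Case 3: $L\le m$, or $(m,L)=(2,3)$.}
Let $r_0$ be the least positive integer with $2(t+r_0)\ge n$. Then $r_0\le m$, with equality if $t=2$. Set
\[
g_r:=
\begin{cases}
f_r&\text{if $r<r_0$,}\\
e_r&\text{if $r_0\le r<m$,}\\
\rho b_r&\text{if $r\in\{m,m+1\}$,}\\
b_r&\text{if $r\ge m+2$.}
\end{cases}
\]
For $r_0\le r<m$ we have $t+2r\ge s$, so $e_r\ge a_r$. Together with \eqref{FW} and Claim~\ref{loss}, this shows that $g_r\ge f_r$ and that (G1) holds. Put $\Lambda:=P^{-1}\sum_{r=1}^{m-1}g_rw_r$. As $g_0=0$, we have $\sum_rg_rw_r=\Lambda P+\rho(P-T)+T$. By \eqref{tail}, (G2) will follow from
\begin{equation}\label{goal}
\Lambda<(1-\rho)\Bigl(1-\frac c{32}\Bigr).
\end{equation}

First let $m=2$. If $t\ge3$, then $r_0=1$, and Claim~\ref{convex} gives $\Lambda\le5^{-1/2}<\frac{13}{18}\cdot\frac{31}{32}$. If $t=2$, we claim that $f_1\le[4]$. When $U_1$ lies in a star, this follows from \eqref{trivial}. Otherwise, take distinct $x_1,x_2\in U_1$ and $x_3\in U_1$ with $x_1\cap x_2\not\subset x_3$. A member of $U_1$ not containing $x_1\cap x_2$, such as $x_3$, is spanned by its intersections with $x_1$ and $x_2$. A member containing $x_1\cap x_2$ is spanned by $x_1\cap x_2$ and its intersection with $x_3$. So all members of $U_1$ lie in the $4$-space $x_1+x_2$, and again $f_1\le[4]$. Since $[4]v<c<1$, we conclude that
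\[
\Lambda\le\frac{[4]v}{1+[5]v}<\frac1{1+q}\le\frac13<\frac49\cdot\frac{31}{32}.
\]

Now let $m\ge3$, so that $L\le m$ and $c<\frac12$. The right side of \eqref{goal} is then greater than $\frac49\cdot\frac{63}{64}=\frac7{16}$ if $t=2$, and greater than $\frac{13}{18}\cdot\frac{63}{64}>\frac7{10}$ if $t\ge3$. Put $\lambda:=\frac7{16}$ if $t=2$, and $\lambda:=\frac12$ if $t\ge3$. We show that
\begin{equation}\label{low}
\sum_{1\le r<r_0}f_rw_r\le\lambda P .
\end{equation}

Let $1\le r<r_0$, so that $n\ge2(t+r)+1$. Suppose first that $n\ge2(t+r)+2$, which implies $r\le m-2$. We apply \eqref{trivial} if $U_r$ lies in a star, and Lemma~\ref{cover}\,(iii) otherwise. As $[m+1]\le[3][m-1]$, both give $f_r\le[t+1][m-1]\qbinom{s-1}{r-1}$. By \eqref{shift} and $[3]/q^3\le\frac78$,
\begin{equation}\label{low1}
f_rw_r\le c\,\frac{[t+1]}{q^{t+1}}\cdot\frac{[m-1]}{q^{m-1}}\,\alpha_{r-1}\le\lambda\alpha_{r-1}.
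\end{equation}
Suppose next that $n=2(t+r)+1$. Then $t$ is even and $r=r_0-1=m-\frac t2$. By \eqref{alpha}, we have $\alpha_r/\alpha_{r-1}<cq^{1-t/2}/(1-q^{-r})$. This is less than $\frac23$ if $t=2$, since then $r\ge2$, and it is less than $\frac12$ if $t\ge4$. Hence \eqref{FW} gives
\begin{equation}\label{low2}
f_rw_r\le\alpha_r\le\tfrac25(\alpha_{r-1}+\alpha_r)\le\lambda(\alpha_{r-1}+\alpha_r).
\end{equation}
Since \eqref{low2} is used only for the largest $r$, no $\alpha_i$ appears twice when we add up \eqref{low1} and \eqref{low2}. This proves \eqref{low}.

If $t=2$, then $r_0=m$, and \eqref{low} says that $\Lambda\le\frac7{16}$. If $t\ge3$ and $r_0\ge2$, then \eqref{low} and Claim~\ref{convex} give
\[
\Lambda\le\tfrac12+(m-2)5^{-(m-1)/2}\le\tfrac7{10}.
\]
If $t\ge3$ and $r_0=1$, then $\Lambda\le(m-1)5^{-(m-1)/2}\le\frac25$. So \eqref{goal} holds in every case. This finishes the proof of Lemma~\ref{main}, and with it that of Theorem~\ref{thm1}. \qed

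\section{Proof of Theorem~\ref{thm2}}\label{sec5}

We estimate the ratio \eqref{ratio} at $v=q^{-m-d}$, where $d$ is a real number with $0\le d\le m$. The $O(1)$ terms below are uniform in $m$ and $d$. With $\kappa:=m-d$, we have $(-v;q)_{2m}=\prod_{i=1}^{2m}(1+q^{\kappa-i})$, and so
\[
\log_q(-v;q)_{2m}=\sum_{1\le i\le\kappa}(\kappa-i)+O(1)=\binom m2-md+\frac{d(d+1)}2+O(1).
\]
In the sum in \eqref{ratio}, the quotient of consecutive terms is
\[
\frac{[2m-r]}{[t+r+1]}vq^r\le q^{m-r-t-1-d}\le\frac14\qquad(m\le r<2m).
\]
So the sum is within a factor of $2$ of its first term. Since $\log_q\qbinom{t+2m}m=m(t+m)+O(1)$, its logarithm to base $q$ is $\binom m2-md+tm+O(1)$. Consequently,
\[
\log_q\frac{\mu_\sigma(B_n^{(t)})}{\mu_\sigma(A_n^{(t)})}=tm-\frac12\Bigl(d+\frac12\Bigr)^2+O(1).
\]
Let $K$ be a sufficiently large constant. For large $m$, both numbers $d=\sqrt{2tm\pm K}-\frac12$ lie between $0$ and $m$, and the expression above has opposite signs at them. Hence $v^*=q^{-m-d^*}$ with $d^*=\sqrt{2tm}-\frac12+O(m^{-1/2})$. As $\sigma^*=q^{-t}v^*$ and $m=\frac n2+O(1)$, the theorem follows. \qed

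\section{Concluding remarks}\label{sec6}

\subsection{The value $\sigma=q^{-n/2}$}

Fix $q$ and $t$, and let $\sigma=q^{-n/2}$. According to \cite[Conjecture~2]{TT}, the $n$th root of the maximum measure of a $t$-intersecting family should tend to $q^{-t/2}$, the value given by stars. Theorems~\ref{thm1} and~\ref{thm2} show that the optimal families for large $n$ are the Katona families, and in fact the limit is $1$.

To see this, let $\Phi(k):=\qbinom nk\phi_{\sigma,n}(k)$. By \eqref{basic}, the quotient $\Phi(k+1)/\Phi(k)$ is within a factor of $2$ of $q^{n/2-k-1}$. So the values $\Phi(k)$ with $|k-\frac n2|\le t+3$ agree up to bounded factors, and outside this window $\Phi$ at least halves with each step away from $\frac n2$. Since $\sum_k\Phi(k)=1$, the measure $\mu_\sigma(B_n^{(t)})\ge\Phi(t+m+1)$ is bounded away from $0$.

\subsection{Comparison with the subset version}

For $t\ge2$, each family in Theorem~\ref{thmA} is optimal for some interval of values of $p$; see \cite{Filmus}. Their analogues in $\Omega_n$ are
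\[
\{x\in\Omega_n:\dim(x\cap h_r)\ge t+r\}\qquad(\dim h_r=t+2r,\ 0\le r\le m).
\]
By Theorem~\ref{thm1}, those with $0<r<m$ are never optimal. Thus, for $t\ge2$ and $m\ge2$, the formal limit $q\to1$ of Theorem~\ref{thm1} is false, and the use of $q\ge2$ in Section~\ref{sec4} is essential.

\subsection{Cross $t$-intersecting families}

Tanaka and Tokushige also gave an asymptotic result for pairs of families \cite[Theorem~3]{TT}. We have not treated that setting here.

\begin{prob}
For all $\sigma_1,\sigma_2>0$, determine the maximum of $\mu_{\sigma_1}(U)\mu_{\sigma_2}(W)$ over $U,W\subset\Omega_n$ such that $\dim(x\cap y)\ge t$ for all $x\in U$ and $y\in W$.
\end{prob}

\end{document}
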